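\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hk}{hook}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\begin{center}
{\Large \bf The spt-Crank without Marks:\\[4pt]
Ordinary Partitions and Overpartition Pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
The numbers $N_S(m,n)$ of Andrews, Garvan and Liang are signed counts of vector partitions that account for the congruences of the spt-function modulo $5$ and $7$. Chen, Ji and Zang proved that they enumerate doubly marked partitions. We show that both marks can be dispensed with: $N_S(m,n)$ is the number of ordinary partitions $\lambda$ of $n$ with rank at most $m$ such that $\lambda_k-k=m$ for some $k$. We then construct a bijection $\Phi$ on the partitions of $n$ such that $\Phi(\mu)_k-k$ is an spt-crank for the partition $\mu$ with a mark on the $k$th copy of its smallest part. Both results are extended to the two-parameter spt-function of Bringmann, Lovejoy and Osburn. As a special case, we prove the conjecture of Garvan and Jennings-Shaffer that the spt-crank coefficients for partitions without repeated odd parts are nonnegative, and we explain their three congruences for $M2spt(n)$ by a statistic on marked partitions.

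\section{Introduction}

The spt-function $spt(n)$ of Andrews \cite{A08} is the sum, over all partitions $\mu$ of $n$, of the multiplicity $n_s(\mu)$ of the smallest part. Its congruences modulo $5$ and $7$ are explained by the spt-crank of Andrews, Garvan and Liang \cite{AGL}. The combinatorics of this statistic has been developed by Andrews, Dyson and Rhoades \cite{ADR}, by Chen, Ji and Zang \cite{CJZ15,CJZ16}, and by Garvan and Jennings-Shaffer \cite{GJS}; see also the survey \cite{Chen}.

In this paper, we strengthen the main theorem of \cite{CJZ16} in two directions. First, we replace its doubly marked partitions by a set of ordinary partitions that carry no marks at all. Second, we extend the theorem to overpartition pairs, with two free parameters. The extension covers a case in which even the nonnegativity of the coefficients was conjectural.

We begin with notation and earlier results. For a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$, we write $|\lambda|$ for its weight, $\ell(\lambda)$ for its number of parts, $s(\lambda)$ for its smallest part and $\lambda'$ for its conjugate. We set $\lambda_k=0$ for $k>\ell(\lambda)$. Dyson's rank is $\rank(\lambda)=\lambda_1-\ell(\lambda)$. We use the abbreviations
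\[
(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad
(a_1,\ldots,a_r)_\infty=(a_1)_\infty\cdots(a_r)_\infty .
\]
All series are formal power series in $q$.

Andrews \cite{A08} proved that $spt(5n+4)$, $spt(7n+5)$ and $spt(13n+6)$ are divisible by $5$, $7$ and $13$, respectively. To explain the first two congruences, Andrews, Garvan and Liang \cite{AGL} studied the series
\begin{equation}\label{S}
S(z,q)=\sum_{n\geq1}\frac{q^n(q^{n+1})_\infty}{(zq^n,z^{-1}q^n)_\infty}
=\sum_{n\geq1}\sum_{m\in\mathbb Z}N_S(m,n)z^mq^n .
\end{equation}
The coefficient $N_S(m,n)$ is a signed count of triples of partitions. It satisfies $N_S(m,n)=N_S(-m,n)$ and $\sum_mN_S(m,n)=spt(n)$.

\begin{thm}[Andrews, Garvan and Liang]\label{AGL}
The numbers $N_S(m,n)$ are nonnegative. If $t=5$ and $n\equiv4\pmod5$, or if $t=7$ and $n\equiv5\pmod7$, then the sum of $N_S(m,n)$ over any residue class of $m$ modulo $t$ equals $spt(n)/t$.
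\end{thm}

This theorem raised two problems. The first, posed in \cite{AGL}, is to say what $N_S(m,n)$ counts. The second, posed in \cite{ADR}, is to define the spt-crank on marked partitions. A marked partition is a pair $(\mu,k)$ with $1\leq k\leq n_s(\mu)$. Throughout this paper, the mark is placed on the $k$th part of $\mu$ counted from the end. Chen, Ji and Zang \cite{CJZ16} answered the first question as follows.

\begin{thm}[Chen, Ji and Zang]\label{CJZ}
The number $N_S(m,n)$ counts the triples $(\lambda,s,t)$ such that $|\lambda|=n$, $1\leq s\leq t\leq\lambda_1$, $\lambda'_s=\lambda'_t\geq s$ and $g-\lambda_g+t-s=m$, where $g=\lambda'_s-s+1$.
\end{thm}

Such triples are called doubly marked partitions. For the second problem, the same authors iterate a transformation, separately for each mark, until a marked partition becomes a doubly marked one. Their bijection was recently used by Li, Lin and Zang \cite{LLZ} to construct cycles of lengths $5$ and $7$ on marked partitions.

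Our first result, Theorem \ref{main-1}, states that
\[
N_S(m,n)=\#\{\lambda \colon |\lambda|=n,\ \rank(\lambda)\leq m,\ \lambda_k-k=m\text{ for some }k\}.
\]
It is a specialization of a generating function in three variables besides $q$. In Section 3, we construct a bijection $\Phi$ on the partitions of $n$, which does not depend on the mark, such that $\Phi(\mu)_k-k$ is distributed over the marked partitions $(\mu,k)$ according to $N_S(m,n)$. Andrews, Dyson and Rhoades \cite{ADR} had considered a statistic essentially equal to $\mu'_k-k$ as a first approximation to the spt-crank. Thus an exact spt-crank has the same shape, with $\Phi$ in place of conjugation.

We next turn to the two-parameter family. Bringmann, Lovejoy and Osburn \cite[Section 7]{BLO} defined a smallest parts function for overpartition pairs. Its generating function is the case $z=1$ of
\begin{align}
S(d,e;z,q)&=\sum_{n\geq1}\frac{q^n(q^{n+1},-dq^{n+1},-eq^{n+1})_\infty}{(zq^n,z^{-1}q^n,deq^{n+1})_\infty}\nonumber\\
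&=\sum_{r,t\geq0}\sum_{n\geq1}\sum_{m\in\mathbb Z}N_S(r,t,m,n)d^re^tz^mq^n.\label{Sde}
\end{align}
For $d=e=0$, this is \eqref{S}. For $d=1$ and $e=0$, Garvan and Jennings-Shaffer \cite{GJS} proved that the coefficients are nonnegative and interpreted them by marked overpartitions. They also studied the specialization
\begin{equation}\label{S2}
S(q^{-1},0;z,q^2)=\sum_{n\geq1}\frac{q^{2n}(q^{2n+2};q^2)_\infty(-q^{2n+1};q^2)_\infty}{(zq^{2n};q^2)_\infty(z^{-1}q^{2n};q^2)_\infty}
=\sum_{m,n}N_{S2}(m,n)z^mq^n.
\end{equation}
Here $\sum_mN_{S2}(m,n)=M2spt(n)$ is the total number of smallest parts in the partitions of $n$ with no repeated odd part and with even smallest part.

\begin{thm}[Garvan and Jennings-Shaffer]\label{GJS}
If $t=3$ and $n\equiv1\pmod3$, or if $t=5$ and $n\equiv1,3\pmod5$, then the sum of $N_{S2}(m,n)$ over any residue class of $m$ modulo $t$ equals $M2spt(n)/t$.
\end{thm}

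This is the one case in \cite{GJS} for which no statistic on marked objects was found. In their concluding remarks, Garvan and Jennings-Shaffer conjectured that $N_{S2}(m,n)\geq0$, and we know of no earlier proof. In Theorem \ref{main-3}, we interpret every coefficient $N_S(r,t,m,n)$, both by unmarked and by marked overpartition pairs. The conjecture and the missing statistic follow.

Our proofs do not use Theorem \ref{CJZ}, nor the expansion of $S(z,q)$ on which it rests. Theorems \ref{AGL} and \ref{GJS} are used only to pass from the distribution of our statistics to the congruences. We do not explain the congruence modulo $13$. No statistic with distribution $N_S(m,n)$ can do so, since $N_S(m,6)=0$ for $|m|\geq6$.

\section{Ordinary partitions counted by $N_S(m,n)$}

In this section, we define the admissible indices of a partition, compute their generating function, and deduce the interpretation of $N_S(m,n)$.

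\begin{defi}
Let $\lambda$ be a nonempty partition. An index $k\geq1$ is admissible for $\lambda$ if $\lambda_k-k\geq\rank(\lambda)$, that is, if
\begin{equation}\label{adm}
\lambda_1-\lambda_k\leq\ell(\lambda)-k.
\end{equation}
In this case, $(\lambda,k)$ is called an admissible pair. The number of admissible indices of $\lambda$ is denoted by $n_a(\lambda)$.
\end{defi}

The index $1$ is always admissible, and \eqref{adm} forces $k\leq\ell(\lambda)$. Since $\lambda_k-k$ is strictly decreasing in $k$, the admissible indices are $1,2,\ldots,n_a(\lambda)$. For example, the partition $(6,3,2,1,1)$ has rank $1$ and the values $\lambda_k-k$ are $5,1,-1,\ldots$, so it has two admissible indices.

\begin{thm}\label{main-1}
For $m\in\mathbb Z$ and $n\geq1$, $N_S(m,n)$ is the number of partitions $\lambda$ of $n$ such that $\rank(\lambda)\leq m$ and $\lambda_k-k=m$ for some $k$.
\end{thm}

The case $n=4$ is shown in Table \ref{t1}. The last column gives $N_S(m,4)=2$ for $|m|\leq1$ and $N_S(m,4)=1$ for $|m|=2,3$.

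\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
\lambda&\rank(\lambda)&\lambda_k-k,\ k\leq\ell(\lambda)&\text{values }m\geq\rank(\lambda)\\ \hline
(4)&3&3&3\\
(3,1)&1&2,-1&2\\
(2,2)&0&1,0&1,0\\
(2,1,1)&-1&1,-1,-2&1,-1\\
(1,1,1,1)&-3&0,-1,-2,-3&0,-1,-2,-3
\end{array}
\]
\caption{The partitions counted by $N_S(m,4)$.}\label{t1}
\end{table}

Theorem \ref{main-1} is a consequence of the following refinement.

\begin{thm}\label{tri}
With $(\lambda,k)$ ranging over all admissible pairs, we have
\begin{equation}\label{eq-tri}
\sum_{(\lambda,k)}x^{k-1}y^{\lambda_k-1}v^{\ell(\lambda)-k}q^{|\lambda|}
=\sum_{n\geq1}\frac{q^n(q^n,xyq^{n+1})_\infty}{(xq^n,yq^n,vq^n)_\infty}.
\end{equation}
\end{thm}

The proof compares the coefficients of $v^h$ on the two sides. Recall from \cite[Chapters 2 and 3]{A76} that $\qb{a+b}{a}=(q)_{a+b}/((q)_a(q)_b)$ generates the partitions with at most $a$ parts, each at most $b$, and that
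\begin{equation}\label{qbin}
\sum_{i\geq0}\frac{(a)_i}{(q)_i}u^i=\frac{(au)_\infty}{(u)_\infty},
\qquad
\sum_{j\geq0}\qb{h+j}{j}u^j=\frac1{(u)_{h+1}}.
\end{equation}
For $h\geq0$, define
\begin{equation}\label{G}
G_h(x,y)=\sum_{i,j\geq0}x^iy^jq^{(i+1)(j+1)+h}\qb{h+i}{i}\qb{h+j}{j}.
\end{equation}

\begin{lem}\label{lem-dec}
The sum of $x^{k-1}y^{\lambda_k-1}q^{|\lambda|}$ over the admissible pairs $(\lambda,k)$ with $\ell(\lambda)-k=h$ equals $G_h(x,y)$.
\end{lem}

\pf Given such a pair, put $i=k-1$, $j=\lambda_k-1$ and
\begin{equation}\label{ab}
\alpha=(\lambda_1-\lambda_k,\ldots,\lambda_{k-1}-\lambda_k),\qquad
\beta=(\lambda_{k+1}-1,\ldots,\lambda_{k+h}-1),
\end{equation}
where zero parts are discarded. The partition $\alpha$ has at most $i$ parts, and condition \eqref{adm} says precisely that they are at most $h$. The partition $\beta$ has at most $h$ parts, each at most $j$. Conversely, any $i,j\geq0$ and any $\alpha,\beta$ subject to these bounds determine a unique admissible pair. Since
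\[
|\lambda|=(i+1)(j+1)+h+|\alpha|+|\beta|,
\]
the lemma follows. \qed

\begin{lem}\label{lem-key}
For $h\geq0$, we have
\begin{equation}\label{key}
\frac1{(q)_h}\sum_{n\geq1}q^{n(h+1)}\frac{(q^n,xyq^{n+1})_\infty}{(xq^n,yq^n)_\infty}=G_h(x,y).
\end{equation}
\end{lem}

\pf Fix $i\geq0$ and let $L=h+i+1$. By the first identity in \eqref{qbin}, the coefficient of $x^i$ in $(xyq^{n+1})_\infty/(xq^n)_\infty$ is $q^{ni}(yq)_i/(q)_i$. Hence the coefficient of $x^i$ on the left-hand side of \eqref{key} is
\begin{equation}\label{coef}
\frac{(yq)_i}{(q)_i(q)_h}\sum_{n\geq1}q^{nL}\frac{(q^n)_\infty}{(yq^n)_\infty}.
\end{equation}
A second application of the same identity gives
\begin{align*}
\sum_{n\geq1}q^{nL}\frac{(q^n)_\infty}{(yq^n)_\infty}
&=q^L\frac{(q)_\infty}{(yq)_\infty}\sum_{n\geq0}\frac{(yq)_n}{(q)_n}q^{nL}\\
&=q^L\frac{(q)_\infty(yq^{L+1})_\infty}{(yq)_\infty(q^L)_\infty}
=q^L\frac{(q)_{L-1}}{(yq)_L}.
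\end{align*}
Therefore \eqref{coef} equals
\[
q^{h+i+1}\qb{h+i}{i}\frac1{(yq^{i+1})_{h+1}}
=q^{h+i+1}\qb{h+i}{i}\sum_{j\geq0}\qb{h+j}{j}y^jq^{(i+1)j},
\]
which is the coefficient of $x^i$ in \eqref{G}. \qed

\noindent{\it Proof of Theorems \ref{tri} and \ref{main-1}.}
Expand $1/(vq^n)_\infty=\sum_{h\geq0}v^hq^{nh}/(q)_h$. By Lemma \ref{lem-key}, the right-hand side of \eqref{eq-tri} is $\sum_hv^hG_h(x,y)$. By Lemma \ref{lem-dec}, so is the left-hand side. This proves Theorem \ref{tri}.

Now set $x=z^{-1}$, $y=z$ and $v=1$. The right-hand side of \eqref{eq-tri} becomes $S(z,q)$. Hence $N_S(m,n)$ is the number of admissible pairs $(\lambda,k)$ with $|\lambda|=n$ and $\lambda_k-k=m$. For given $\lambda$ and $m$, the equation $\lambda_k-k=m$ has at most one solution $k$, and this solution is admissible if and only if $\rank(\lambda)\leq m$. This proves Theorem \ref{main-1}. \qed

The number $N_S(0,n)$ is the function $ospt(n)$ of Andrews, Chan and Kim; see \cite{ADR}. So $ospt(n)$ counts the partitions of $n$ that have nonpositive rank and a part $\lambda_k=k$.

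Theorem \ref{main-1} also refines an identity behind the unimodality of $N_S(m,n)$. Dyson's rank-set \cite{Dyson} of $\lambda$ is $\{k-1-\lambda_k\colon k\geq1\}$. Let $Q(m,n)$ be the set of partitions of $n$ whose rank-set contains $m$, and let $P(-m,n)$ be the set of partitions of $n$ with rank at least $-m$. It is known from \cite{ADR,CJZ15} that for $m\geq0$ and $n>1$,
\[
N_S(m,n)-N_S(m+1,n)=|P(-m,n)|-|Q(m,n)|.
\]
We can now identify each term on the left separately.

\begin{cor}
For $m\in\mathbb Z$ and $n\geq1$, we have
\begin{align*}
N_S(m,n)&=|P(-m,n)\setminus Q(m,n)|,\\
N_S(m+1,n)&=|Q(m,n)\setminus P(-m,n)|.
\end{align*}
\end{cor}

\pf The complement in $\mathbb Z$ of the rank-set of $\lambda$ is $\{\lambda'_j-j\colon j\geq1\}$; see \cite[Chapter I, (1.7)]{Mac}. So $\lambda\in P(-m,n)\setminus Q(m,n)$ if and only if $\rank(\lambda')\leq m$ and $\lambda'_j-j=m$ for some $j$. Likewise, $\lambda\in Q(m,n)\setminus P(-m,n)$ if and only if $\rank(\lambda)\leq-m-1$ and $\lambda_k-k=-m-1$ for some $k$. It remains to apply Theorem \ref{main-1} and the symmetry $N_S(-m-1,n)=N_S(m+1,n)$. \qed

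\section{Marked partitions and admissible pairs}

In this section, we match the smallest parts of one partition with the admissible indices of another. This carries the results of Section 2 over to marked partitions.

\begin{thm}\label{main-2}
There is an explicit bijection $\Phi$ from the set of partitions of $n$ to itself that preserves the number of parts and the smallest part, and satisfies
\[
n_a(\Phi(\mu))=n_s(\mu).
\]
\end{thm}

Fix positive integers $\ell$ and $s$. For $1\leq k\leq\ell$, let $A_k$ be the set of partitions $\lambda$, of any weight, with $\ell(\lambda)=\ell$, $s(\lambda)=s$ and $n_a(\lambda)\geq k$. Then $A_1\supseteq A_2\supseteq\cdots\supseteq A_\ell$. The set $A_1$ contains all partitions with $\ell$ parts and smallest part $s$. By \eqref{adm}, the only element of $A_\ell$ is the rectangle $(s^\ell)$.

\medskip
\noindent{\it The transformation $\phi_k$:} For $1\leq k<\ell$ and $\lambda\in A_k$, add $\ell-k$ to the $k$th part and move this part to the front:
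\[
\phi_k(\lambda)=(\lambda_k+\ell-k,\ \lambda_1,\ldots,\lambda_{k-1},\ \lambda_{k+1},\ldots,\lambda_\ell).
\]
Moves of this kind are classical. They go back to Franklin's proof of the product formula for Gaussian polynomials, see Sylvester \cite{Syl}. What is new here is their connection with the spt-crank.

\begin{lem}\label{lem-phi}
For $1\leq k<\ell$, the map $\phi_k$ is a bijection from $A_k$ onto $A_k\setminus A_{k+1}$, and it increases the weight by $\ell-k$.
\end{lem}

\pf By \eqref{adm}, a partition $\nu\in A_1$ lies in $A_k\setminus A_{k+1}$ if and only if
\begin{equation}\label{between}
\nu_k\geq\nu_1-(\ell-k)\geq\nu_{k+1}.
\end{equation}
Let $\lambda\in A_k$ and $\nu=\phi_k(\lambda)$. Since $k$ is admissible, we have $\lambda_k+\ell-k\geq\lambda_1$, so $\nu$ is a partition. Its last part is still $s$, because $k<\ell$. Moreover, $\nu_1-(\ell-k)=\lambda_k$ and $\nu_k\geq\lambda_k\geq\lambda_{k+1}=\nu_{k+1}$. Thus \eqref{between} holds.

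Conversely, suppose that $\nu\in A_1$ satisfies \eqref{between}. Then
\[
\lambda=(\nu_2,\ldots,\nu_k,\ \nu_1-(\ell-k),\ \nu_{k+1},\ldots,\nu_\ell)
\]
is a partition in $A_1$. We have $\lambda_1\leq\nu_1=\lambda_k+\ell-k$, so $\lambda\in A_k$. The two constructions are inverse to each other. \qed

\noindent{\it The definition of $\Phi$:} Let $\mu$ have $\ell$ parts and smallest part $s$. For $1\leq k<\ell$, let $f_k=\mu_{\ell-k}-\mu_{\ell-k+1}$ be the number of columns of $\mu$ of length $\ell-k$. Define
\begin{equation}\label{Phi}
\Phi(\mu)=\phi_1^{f_1}\circ\phi_2^{f_2}\circ\cdots\circ\phi_{\ell-1}^{f_{\ell-1}}\,(s^\ell).
\end{equation}
The composition is defined because $\phi_k$ maps $A_k$ into itself and $A_{k+1}\subseteq A_k$. It consists of exactly $\mu_1-s$ moves.

For example, if $\mu=(5,4,2,1,1)$, then $(f_1,f_2,f_3,f_4)=(0,1,2,1)$ and
\[
(1^5)\xrightarrow{\phi_4}(2,1,1,1,1)\xrightarrow{\phi_3}(3,2,1,1,1)
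\xrightarrow{\phi_3}(3,3,2,1,1)\xrightarrow{\phi_2}(6,3,2,1,1).
\]
So $\Phi(\mu)=(6,3,2,1,1)$, which has two admissible indices, as we saw in Section 2.

\medskip
\noindent{\it Proof of Theorem \ref{main-2}.}
Let $1\leq k<\ell$. By Lemma \ref{lem-phi}, the inverse of $\phi_k$ applies to an element of $A_k$ precisely when this element is not in $A_{k+1}$, and it lowers the weight. Hence every element of $A_k$ can be written uniquely as $\phi_k^f(\nu)$ with $f\geq0$ and $\nu\in A_{k+1}$, and it lies in $A_{k+1}$ if and only if $f=0$.

Applying this for $k=1,2,\ldots,\ell-1$, we see that every $\lambda\in A_1$ has a unique expression as the right-hand side of \eqref{Phi} with $f_1,\ldots,f_{\ell-1}\geq0$. Furthermore, $\lambda\in A_k$ if and only if $f_1=\cdots=f_{k-1}=0$.

On the other hand, $\mu\mapsto(f_1,\ldots,f_{\ell-1})$ is a bijection from $A_1$ onto the set of all $(\ell-1)$-tuples of nonnegative integers. Under this bijection, $n_s(\mu)\geq k$ if and only if $f_1=\cdots=f_{k-1}=0$. Therefore $\Phi$ permutes $A_1$ and $n_a(\Phi(\mu))=n_s(\mu)$. Finally,
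\[
|\Phi(\mu)|=s\ell+\sum_{k=1}^{\ell-1}(\ell-k)f_k=|\mu|.
\]
Since $\ell$ and $s$ are arbitrary, the theorem is proved. \qed

\begin{defi}\label{def-crank}
The spt-crank of a marked partition $(\mu,k)$ is
\[
c(\mu,k)=\Phi(\mu)_k-k.
\]
\end{defi}

Note that different marks on the same partition have different spt-cranks.

\begin{thm}\label{marked}
For $h\geq0$, we have
\begin{equation}\label{mk}
\sum_{(\mu,k)\colon \ell(\mu)-k=h}z^{c(\mu,k)}q^{|\mu|}=G_h(z^{-1},z),
\end{equation}
where the sum is over the marked partitions with $h$ parts before the mark. The number of marked partitions of $n$ with spt-crank $m$ is $N_S(m,n)$. In particular, the spt-crank modulo $5$ and modulo $7$ splits the marked partitions of $5n+4$ and of $7n+5$, respectively, into classes of equal size.
\end{thm}

\pf By Theorem \ref{main-2}, the map $(\mu,k)\mapsto(\Phi(\mu),k)$ is a bijection from marked partitions to admissible pairs that preserves the weight and the number of parts. So \eqref{mk} follows from Lemma \ref{lem-dec}. The other assertions follow from Theorems \ref{main-1} and \ref{AGL}. \qed

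The symmetry of the spt-crank can also be realized on marked partitions.

\begin{cor}
There is an explicit involution on the marked partitions of $n$ that negates the spt-crank and preserves the number of parts before the mark. The generating function of its fixed points is Ramanujan's third order mock theta function
\[
\psi(q)=\sum_{k\geq1}\frac{q^{k^2}}{(q;q^2)_k}.
\]
\end{cor}

\pf Encode $(\Phi(\mu),k)$ by the data $(i,j,h,\alpha,\beta)$ in the proof of Lemma \ref{lem-dec}, so that $c(\mu,k)=j-i$. The map $(i,j,h,\alpha,\beta)\mapsto(j,i,h,\beta',\alpha')$ is a weight-preserving involution on such data. Its fixed points are given by $i=j$ and $\beta=\alpha'$. By \eqref{qbin} in base $q^2$, their generating function is
\[
\sum_{i,h\geq0}q^{(i+1)^2+h}\qb{h+i}{i}_{q^2}=\sum_{i\geq0}\frac{q^{(i+1)^2}}{(q;q^2)_{i+1}}=\psi(q).
\]
This proves the corollary. \qed

Thus $spt(n)$ has the parity of the coefficient of $q^n$ in $\psi(q)$. The parity of $spt(n)$ itself is known; it was obtained from a signed count of self-conjugate vector partitions in \cite{AGL2}.

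Table \ref{t2} lists the spt-cranks of the fourteen marked partitions of $5$. Each residue modulo $7$ occurs twice.

\begin{table}[ht]
\[
\begin{array}{c|c|c}
\mu&\Phi(\mu)&c(\mu,k),\ 1\leq k\leq n_s(\mu)\\ \hline
(5)&(5)&4\\
(4,1)&(4,1)&3\\
(3,2)&(3,2)&2\\
(3,1,1)&(2,2,1)&1,0\\
(2,2,1)&(3,1,1)&2\\
(2,1,1,1)&(2,1,1,1)&1,-1,-2\\
(1,1,1,1,1)&(1,1,1,1,1)&0,-1,-2,-3,-4
\end{array}
\]
\caption{The spt-cranks of the marked partitions of $5$.}\label{t2}
\end{table}

\section{Overpartition pairs and the function $M2spt(n)$}

In this section, we extend Theorems \ref{main-1} and \ref{marked} to the series \eqref{Sde}, and then specialize to \eqref{S2}.

We regard an overpartition pair as a quadruple $\pi=(\lambda,\gamma,\delta,\nu)$ of partitions, in which $\gamma$ and $\delta$ have distinct parts. Here $\lambda$ and $\gamma$ are the non-overlined and overlined parts of the first overpartition, and $\nu$ and $\delta$ are those of the second. The weight $|\pi|$ is the sum of all parts. The type of $\pi$ is
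\[
(r,t)=(\ell(\gamma)+\ell(\nu),\ \ell(\delta)+\ell(\nu)).
\]
Let $\hk(\nu)=\nu_1+\ell(\nu)-1$ if $\nu\neq\emptyset$, let $\hk(\emptyset)=0$, and put
\[
B(\gamma,\delta,\nu)=\max\{\gamma_1,\ \ell(\gamma)+\delta_1,\ \ell(\gamma)+\ell(\delta)+\hk(\nu)\}.
\]

To define an spt-crank, we reduce $\pi$ to an ordinary partition by the standard device from the theory of $P$-partitions \cite{Stanley}. For overpartitions, compare Joichi and Stanton \cite{JS}. Give the parts of $\lambda,\gamma,\delta,\nu$ the colors $0,1,2,3$, respectively. List all parts as $\pi_1\geq\cdots\geq\pi_\ell$, with equal parts in weakly increasing order of color, and let $w=w_1\cdots w_\ell$ be the word of their colors. Call a position $p<\ell$ a descent of $w$ if
\[
w_p>w_{p+1}\qquad\text{or}\qquad w_p=w_{p+1}\in\{1,2\}.
\]
Let $\maj(w)$ be the sum of the descents. Let $\wt(w)$ be the product of the weights of the letters, where $0,1,2,3$ have weights $1,d,e,de$. Then $\wt(w)=d^re^t$. Define $\pi^*$ by
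\begin{equation}\label{star}
\pi^*_p=\pi_p-\#\{\text{descents }p'\text{ of }w\text{ with }p'\geq p\}.
\end{equation}
A weakly decreasing sequence of positive integers colored by $w$ is the listing of an overpartition pair if and only if it decreases strictly at every descent of $w$. Hence, for each fixed word $w$, the map $\pi\mapsto\pi^*$ is a bijection from the overpartition pairs with word $w$ onto the partitions with $\ell$ parts, and
\begin{equation}\label{majw}
|\pi|=|\pi^*|+\maj(w).
\end{equation}

\begin{defi}
A marked overpartition pair is a pair $(\pi,k)$, where $\pi$ is a nonempty overpartition pair all of whose smallest parts have color $0$, and $k$ is a positive integer not exceeding the number of these parts. Its spt-crank is
\[
c(\pi,k)=\Phi(\pi^*)_k-k.
\]
\end{defi}

These are the objects counted by the spt-function of \cite{BLO}. If $w$ ends in $k$ zeros, then none of the last $k$ positions is a descent, so $\pi$ and $\pi^*$ have the same last $k$ parts. Also, if the last part of $\pi$ has color $0$, then so do all parts equal to it. It follows that $(\pi,k)$ is a marked overpartition pair if and only if
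\begin{equation}\label{iff}
w\text{ ends in }k\text{ zeros and }(\pi^*,k)\text{ is a marked partition}.
\end{equation}
In particular, $c(\pi,k)=c(\pi^*,k)$.

\begin{thm}\label{main-3}
For $r,t\geq0$, $m\in\mathbb Z$ and $n\geq1$, the coefficient $N_S(r,t,m,n)$ is equal to each of the following:
\begin{itemize}
\item[{\rm(1)}] the number of overpartition pairs $(\lambda,\gamma,\delta,\nu)$ of $n$ of type $(r,t)$ such that $\lambda$ is nonempty and has an admissible index $k$ with $\lambda_k-k=m$ and $\ell(\lambda)-k\geq B(\gamma,\delta,\nu)${\rm;}
\item[{\rm(2)}] the number of marked overpartition pairs of $n$ of type $(r,t)$ with spt-crank $m$.
\end{itemize}
In particular, $N_S(r,t,m,n)\geq0$.
\end{thm}

For $r=t=0$, we recover Theorem \ref{main-1} and the count in Theorem \ref{marked}. For the proof, define $H_h=H_h(d,e;q)$ by
\begin{equation}\label{H}
g(u)=\frac{(-dqu,-equ)_\infty}{(u,dequ)_\infty}=\sum_{h\geq0}H_h\frac{u^h}{(q)_h}.
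\end{equation}

\begin{lem}\label{lem-H}
For $h\geq0$, we have
\begin{align}
H_h&=\sum_{B(\gamma,\delta,\nu)\leq h}d^{\ell(\gamma)+\ell(\nu)}e^{\ell(\delta)+\ell(\nu)}q^{|\gamma|+|\delta|+|\nu|},\label{H1}\\
H_h&=\sum_{w\in\{0,1,2,3\}^h}\wt(w)\,q^{\maj(w0)},\label{H2}
\end{align}
where $\gamma$ and $\delta$ have distinct parts, and $w0$ is the word $w$ followed by the letter $0$.
\end{lem}

\pf Expand the four factors of $g(u)$ by Euler's identities
\[
(-u)_\infty=\sum_{a\geq0}\frac{q^{\binom a2}u^a}{(q)_a},\qquad
\frac1{(u)_\infty}=\sum_{a\geq0}\frac{u^a}{(q)_a}.
\]
This gives
\[
H_h=\sum_{\substack{a,b,c\geq0\\a+b+c\leq h}}d^{a+c}e^{b+c}\cdot q^{\binom{a+1}2}\qb ha\cdot q^{\binom{b+1}2}\qb{h-a}b\cdot q^c\qb{h-a-b}c.
\]
The last three factors generate, respectively, the partitions $\gamma$ into $a$ distinct parts not exceeding $h$, the partitions $\delta$ into $b$ distinct parts not exceeding $h-a$, and the partitions $\nu$ into $c$ parts with $\hk(\nu)\leq h-a-b$. Together these bounds say that $B(\gamma,\delta,\nu)\leq h$, and they imply $a+b+c\leq h$. This proves \eqref{H1}.

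For \eqref{H2}, note that the coefficient of $u^h$ in $g(u)$ generates the overpartition pairs with $h$ parts in which parts of color $0$, and no others, are allowed to be zero. List such a pair as above, with word $w$, and append one more part $0$ of color $0$. For fixed $w$, we obtain exactly the sequences $\pi_1\geq\cdots\geq\pi_h\geq\pi_{h+1}=0$ that decrease strictly at every descent of $w0$. Indeed, in such a sequence the colors of the zero parts increase weakly and end with $0$, so all of them are $0$. By the subtraction \eqref{star}, these sequences have generating function $q^{\maj(w0)}/(q)_h$. Summing over $w$ proves \eqref{H2}. \qed

\noindent{\it Proof of Theorem \ref{main-3}.}
By \eqref{Sde}, \eqref{H} and Lemma \ref{lem-key}, we have
\begin{equation}\label{expand}
S(d,e;z,q)=\sum_{n\geq1}q^ng(q^n)\frac{(q^n,q^{n+1})_\infty}{(zq^n,z^{-1}q^n)_\infty}
=\sum_{h\geq0}H_h\,G_h(z^{-1},z).
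\end{equation}

By Lemma \ref{lem-dec} and \eqref{H1}, the term with index $h$ generates the choices of an admissible pair $(\lambda,k)$ with $\ell(\lambda)-k=h$ and a triple $(\gamma,\delta,\nu)$ with $B(\gamma,\delta,\nu)\leq h$. The exponent of $z$ is $\lambda_k-k$. Since $\lambda$ and this exponent determine $k$, we obtain (1).

Next, consider the marked overpartition pairs $(\pi,k)$ with $\ell-k=h$, where $\ell$ is the total number of parts of $\pi$. By \eqref{iff}, they correspond bijectively to the choices of a word $w\in\{0,1,2,3\}^h$ and a marked partition $(\pi^*,k)$ with $h$ parts before the mark. The color word of $\pi$ is $w0^k$, which has the same descents as $w0$. By \eqref{majw}, \eqref{H2} and \eqref{mk}, the sum of $d^re^tz^{c(\pi,k)}q^{|\pi|}$ over these $(\pi,k)$ is $H_hG_h(z^{-1},z)$. Summing over $h$ and using \eqref{expand}, we obtain (2). \qed

We now specialize to partitions without repeated odd parts. Let $\mathcal M(n)$ be the set of marked partitions $(\mu,k)$ of $n$ such that $\mu$ has no repeated odd part and $s(\mu)$ is even. Thus $|\mathcal M(n)|=M2spt(n)$. For such a partition $\mu$, define $\widehat\mu$ by
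\[
\widehat\mu_p=\lceil\mu_p/2\rceil-\#\{p'\geq p\colon\mu_{p'}\text{ is odd}\},\qquad1\leq p\leq\ell(\mu).
\]

\begin{thm}\label{main-4}
For $m\in\mathbb Z$ and $n\geq1$, we have $N_{S2}(m,n)\geq0$. More precisely, $N_{S2}(m,n)$ is equal to each of the following:
\begin{itemize}
\item[{\rm(1)}] the number of partitions of $n$ without repeated odd parts whose even parts $2\lambda_1\geq\cdots\geq2\lambda_\ell$ satisfy $\lambda_k-k=m\geq\lambda_1-\ell$ for some $1\leq k\leq\ell$, and whose odd parts are all less than $2(\ell-k)${\rm;}
\item[{\rm(2)}] the number of $(\mu,k)\in\mathcal M(n)$ with $\Phi(\widehat\mu)_k-k=m$.
\end{itemize}
Consequently, the statistic $\Phi(\widehat\mu)_k-k$ splits $\mathcal M(3n+1)$ into three classes of equal size modulo $3$, and it splits each of $\mathcal M(5n+1)$ and $\mathcal M(5n+3)$ into five classes of equal size modulo $5$.
\end{thm}

\pf By \eqref{S2}, $N_{S2}(m,n)$ is the sum of $N_S(r,0,m,n')$ over all $r$ and $n'$ with $2n'-r=n$. An overpartition pair of $n'$ of type $(r,0)$ has $\delta=\nu=\emptyset$. Replace each part $p$ of $\lambda$ by $2p$, and each part $p$ of $\gamma$ by $2p-1$. This is a bijection onto the partitions $\mu$ of $2n'-r$ with $r$ odd parts, none of them repeated. Since $B(\gamma,\emptyset,\emptyset)=\gamma_1$, part (1) follows from Theorem \ref{main-3}(1).

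Under this bijection, the listing of $\pi$ becomes the weakly decreasing order of the parts of $\mu$. The smallest parts of $\pi$ all have color $0$ if and only if $s(\mu)$ is even, and then their number is $n_s(\mu)$. In that case, the descents of the color word are exactly the positions of the odd parts of $\mu$, so $\pi^*=\widehat\mu$. Hence part (2) follows from Theorem \ref{main-3}(2). The last assertion follows from (2) and Theorem \ref{GJS}. \qed

For example, $M2spt(11)=15$. The values of the statistic on $\mathcal M(11)$ are listed in Table \ref{t3}. Each residue modulo $5$ occurs three times.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
\mu&\widehat\mu&\Phi(\widehat\mu)&\Phi(\widehat\mu)_k-k,\ 1\leq k\leq n_s(\mu)\\ \hline
(9,2)&(4,1)&(4,1)&3\\
(7,4)&(3,2)&(3,2)&2\\
(7,2,2)&(3,1,1)&(2,2,1)&1,0\\
(6,3,2)&(2,1,1)&(2,1,1)&1\\
(5,4,2)&(2,2,1)&(3,1,1)&2\\
(5,2,2,2)&(2,1,1,1)&(2,1,1,1)&1,-1,-2\\
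(4,3,2,2)&(1,1,1,1)&(1,1,1,1)&0,-1\\
(3,2,2,2,2)&(1,1,1,1,1)&(1,1,1,1,1)&0,-1,-2,-3
\end{array}
\]
\caption{The spt-crank on $\mathcal M(11)$.}\label{t3}
\end{table}

\end{document}
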